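\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\title[Uniqueness without growth conditions]{Uniqueness without growth conditions for homogeneous singular parabolic equations holds only in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\partial_tu=\Tr(A(\nabla u)D^2u)$, where $A$ is positive definite and homogeneous of degree $q-2$ with $1<q<2$. We show that the Cauchy problem is uniquely solvable for all continuous initial data if and only if the equation can be written in divergence form. In every other case, some smooth datum of polynomial growth has a continuum of solutions. For the general $p$-parabolic equation in dimension $n\ge2$, uniqueness thus holds exactly when $p=q$.
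\end{abstract}
\maketitle

\section{Introduction}

DiBenedetto and Herrero \cite{DH} showed that the Cauchy problem for the singular $p$-parabolic equation needs no condition at infinity. However fast the non-negative initial datum grows, a solution exists and is unique. Tychonoff's examples for the heat equation therefore have no counterpart there.

Here we determine which equations
\begin{equation}\label{eq}
\partial_tu=\A u:=\Tr\big(A(\nabla u)D^2u\big),
\end{equation}
with $A$ homogeneous of degree $q-2\in(-1,0)$, have this property. The main example is
\begin{equation}\label{model}
\partial_tu=|\nabla u|^{q-p}\div\big(|\nabla u|^{p-2}\nabla u\big),\qquad p>1,\quad 1<q<2.
\end{equation}
All these equations obey the same interior bound, independent of boundary values, and all are solvable for arbitrary continuous data. Nevertheless, by Theorem \ref{main}, uniqueness holds only for those in divergence form. For the others it fails already among solutions of polynomial growth.

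The obstruction is an integral of $A$ along lines in the space of gradients. If it does not vanish, a narrow valley or ridge of a solution carries perturbations over long distances in a short time. We place such valleys or ridges along a staircase that goes to infinity, so that each one passes a perturbation to the next. A supersolution with infinite boundary values keeps the steps of the construction apart. We take it from Kurkinen, Parviainen and Siltakoski \cite{KPS}, who derived it from work of D\'iaz and Letelier \cite{DL}.

Uniqueness without growth conditions was obtained for the fast diffusion equation by Herrero and Pierre \cite{HP}. For non-divergence equations the question arose after Ecker and Huisken \cite{EH} solved the mean curvature flow of entire graphs with unrestricted growth. Barles, Biton and Ley \cite{BBL1} studied it for general quasilinear equations. Positive answers are known in one dimension \cite{CK,BBL2}, for convex data \cite{BBL1}, and under polynomial bounds combined with restrictions on the data \cite{BBBL}. For the mean curvature flow see also \cite{BChL,BCaL,DS}. To our knowledge, the question for general data in dimension $n\ge2$ had not been decided for any non-divergence equation in our class. Non-homogeneous matrices, such as that of the mean curvature flow, are not treated here.

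We work with viscosity solutions in the sense of Ohnuma and Sato \cite{OS}, who proved existence and uniqueness in the class of bounded uniformly continuous functions. For \eqref{model}, gradient regularity is due to Imbert, Jin and Silvestre \cite{IJS}, and the large time behaviour was studied by Parviainen and V\'azquez \cite{PV}.

\section{Main Results}

Throughout, $1<q<2$ and $A$ is a smooth map from $\R^n\setminus\{0\}$ to the symmetric positive definite matrices, with $A(\lambda\xi)=\lambda^{q-2}A(\xi)$ for $\lambda>0$. We say that \eqref{eq} is in \emph{divergence form} if
\[
A=\tfrac12\big(D\ba+(D\ba)^T\big)
\]
for a vector field $\ba$ that is smooth away from the origin and positively homogeneous of degree $q-1$. Then formally $\A u=\div\ba(\nabla u)$. For linearly independent $\xi,\nu\in\R^n$ we set
\[
I(\xi,\nu)=\int_{\R}\big(A(\xi+s\nu)-A(s\nu)\big)\nu\cdot\nu\,ds.
\]
The integrand is $O(|s|^{q-2})$ at zero and $O(|s|^{q-3})$ at infinity, so the integral converges. A solution of the Cauchy problem is a viscosity solution $u\in C(\R^n\times[0,\infty))$ with $u(\cdot,0)=u_0$.

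\begin{theorem}\label{main}
Let $n\ge2$. The Cauchy problem for \eqref{eq} has a solution for every $u_0\in C(\R^n)$, and the following are equivalent.
\begin{enumerate}
\item[(i)] The solution is unique for every $u_0\in C(\R^n)$.
\item[(ii)] The equation is in divergence form.
\item[(iii)] $I(\xi,\nu)=0$ for all linearly independent $\xi$ and $\nu$.
\end{enumerate}
If these conditions fail, there are $C,N>0$ and $u_0\in C^\infty(\R^n)$ for which the Cauchy problem has a continuum of solutions, all satisfying
\[
|u(z,t)|\le C(1+|z|)^N+Ct^{\frac1{2-q}}.
\]
\end{theorem}

\begin{corollary}
Let $n\ge2$. The Cauchy problem for \eqref{model} is uniquely solvable for all continuous data if and only if $p=q$.
\end{corollary}

\begin{proof}
The matrix of \eqref{model} is that of the $q$-Laplacian plus $(p-q)|\xi|^{q-4}\xi\otimes\xi$. The former contributes nothing to $I$, by the fundamental theorem of calculus. For orthonormal $\xi,\nu$ this gives
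\[
I(\xi,\nu)=(p-q)\int_\R\big(s^2(1+s^2)^{\frac{q-4}2}-|s|^{q-2}\big)\,ds,
\]
and the last integrand is negative.
\end{proof}

In particular, uniqueness fails for $\partial_tu=|\nabla u|^{q-2}\Delta u$. The assumption $n\ge2$ is needed, since in one dimension every equation \eqref{eq} is in divergence form. Our data change sign, and we do not determine the best exponent $N$.

The role of $I$ can be seen formally from solutions $u=\eps z_1+V(z_2,t)$. The function $V$ solves a conservation law. Compared with the case $\eps=0$, its flux increases by an extra $I(e_1,e_2)\eps^{q-1}$ as $\partial_2V$ passes from negative to positive values. A valley thus acts as a source whose strength is sublinear in the slope along the valley. Section \ref{sec:sub} turns this observation into a subsolution.

\section{Preliminaries}

We write
\[
m=q-1,\qquad \omega=\frac1{2-q},\qquad \Theta=q\omega .
\]
The first two coordinates of $z\in\R^n$ are called $x$ and $y$. By homogeneity,
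\begin{equation}\label{ell}
C^{-1}|\xi|^{m-1}\mathrm{Id}\le A(\xi)\le C|\xi|^{m-1}\mathrm{Id},\qquad |DA(\xi)|\le C|\xi|^{m-2}.
\end{equation}
Our class of equations is preserved by linear changes of $z$ and by $u\mapsto-u$. Statements on subsolutions therefore have counterparts for supersolutions. Each equation is invariant under translations, addition of constants and the scaling
\begin{equation}\label{scale}
u\mapsto (T/L^q)^{\omega}\,u(z/L,t/T),\qquad L,T>0.
\end{equation}

A function $\varphi\in C^2$ with $\nabla\varphi(z_0,t_0)=0$ is \emph{admissible} at $(z_0,t_0)$ if near this point
\[
|\varphi(z,t)-\varphi(z_0,t_0)-\partial_t\varphi(z_0,t_0)(t-t_0)|\le g_1(|z-z_0|)+g_2(t-t_0).
\]
Here $g_2\in C^1$ satisfies $g_2(0)=g_2'(0)=0$. The function $g_1\in C^2$ vanishes at $0$ with its first two derivatives, $g_1''>0$ on $(0,\infty)$, and $(g_1')^{m-1}g_1''\to0$ at $0$. Note that $g_1(r)=o(r^{q/m})$, and that $g_1(r)=r^k$ is allowed for $k>q/m$.

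\begin{definition}
A continuous function $u$ is a viscosity subsolution of \eqref{eq} if the following holds at every local maximum of $u-\varphi$, where $\varphi\in C^2$. If $\nabla\varphi\ne0$, then $\partial_t\varphi\le\A\varphi$. If $\nabla\varphi=0$ and $\varphi$ is admissible, then $\partial_t\varphi\le0$. Supersolutions are defined with minima and reversed inequalities. A solution is both.
\end{definition}

The next theorem collects results from \cite{OS}, see also \cite[Chapters 2 and 3]{G}. Here $BUC$ means bounded and uniformly continuous.

\begin{theorem}\label{OS}
A subsolution lies below a supersolution in a bounded cylinder if it does so on the parabolic boundary. The same holds in $\R^n\times[0,T]$ for $BUC$ functions that are ordered at $t=0$. Each $\phi\in BUC(\R^n)$ is the initial value of a unique solution $S_t\phi$ that is $BUC$ on bounded time intervals. Locally uniform limits of solutions are solutions.
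\end{theorem}

Hence $S_t$ is an order preserving semigroup of contractions in the supremum norm, and it commutes with translations. If $\phi$ is independent of a variable, then so is $S_t\phi$, and we omit that variable.

\begin{lemma}\label{barrier}
If $u$ is a subsolution in $\overline B_r(z_0)\times[0,T]$, then
\[
u(z_0,t)\le\sup_{B_r(z_0)}u(\cdot,0)+C(t/r^q)^\omega\qquad\text{for }0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $z_0=0$ and $r=1$. As in \cite[Lemma 4.1]{KPS}, take $v=\lambda t^\omega b^{-\Theta}$ with $b=1-|z|^{q/m}$. Then
\[
|\nabla v|\asymp\lambda t^\omega|z|^{1/m}b^{-\Theta-1},\qquad |D^2v|\le C\lambda t^\omega|z|^{1/m-1}b^{-\Theta-2}.
\]
For $z\neq0$ and large $\lambda$, \eqref{ell} gives $\A v\le C\lambda^mt^{\omega-1}b^{-\Theta}\le\partial_tv$. At $z=0$ we have $\nabla v=0$ and $\partial_tv\ge0$. So $v$ is a supersolution with infinite lateral values. Compare $u$ with $v(z,t+\delta)+\sup_{B_1}u(\cdot,0)$ and let $\delta\to0$.
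\end{proof}

\begin{lemma}\label{compact}
If $\phi_j\in BUC(\R^n)$ converge locally uniformly to $u_0$, then a subsequence of $S_t\phi_j$ converges locally uniformly in $\R^n\times[0,\infty)$ to a solution with initial value $u_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier}, the functions $u=S_t\phi_j$ are locally uniformly bounded and equicontinuous at $t=0$. For positive times we use the method of Ishii and Lions \cite{IL}. Let $0<2r\le t_0$, and suppose that
\[
u(z,t)-u(z',t)-L|z-z'|^{1/2}-K|z-z_0|^2-K(t-t_0)^2
\]
has a positive maximum over $z,z'\in\overline B_r(z_0)$ and $|t-t_0|\le r$. If first $K$ and then $L$ are large, the maximum is interior and $0<d:=|z-z'|\le CL^{-2}$. Put $e=(z-z')/d$ and $\xi=\frac12Ld^{-1/2}e$. The theorem on sums \cite[Theorem 8.3]{CIL} gives matrices $X\le Y$ with $|X|+|Y|\le C|\xi|/d$ and $(X-Y)e\cdot e\le-|\xi|/d$, such that
\[
2K(t-t_0)\le\Tr\big(A(\xi+2K(z-z_0))(X+2K\,\mathrm{Id})\big)-\Tr(A(\xi)Y).
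\]
By \eqref{ell} the right side is at most $|\xi|^md^{-1}(C|\xi|^{-1}-C^{-1})$. This is impossible for large $L$, independent of $j$. We obtain a uniform H\"older bound in space, and Lemma \ref{barrier} gives equicontinuity in time. The Arzel\`a--Ascoli theorem and Theorem \ref{OS} finish the proof.
\end{proof}

\begin{lemma}\label{local}
Let $\phi\in BUC(\R^n)$ and $K,T,R_0,\kappa>0$. There is $R$ with the following property. If $\psi\in BUC(\R^n)$, $\psi\ge-K$ everywhere and $\psi\ge\phi$ in $B_R$, then $S_t\psi\ge S_t\phi-\kappa$ in $B_{R_0}$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff function for $B_1$ that equals one near the origin. Then $\psi\ge\phi_R:=\zeta(\cdot/R)(\phi+K)-K$. The functions $\phi_R$, $R\ge1$, have a common bound and a common modulus of continuity. By contractivity and Lemma \ref{barrier}, so do the solutions $S_t\phi_R$. Every locally uniform limit as $R\to\infty$ is a $BUC$ solution with datum $\phi$, and hence equals $S_t\phi$.
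\end{proof}

\section{Equations in divergence form}

The quantity $I$ is a renormalized longitudinal ray transform of $A$. For decaying tensor fields, the kernel of this transform is described by the Saint-Venant conditions, see \cite{Sh}. We check that the description remains valid for homogeneous fields.

\begin{lemma}\label{SV}
If $n\ge2$ and $I\equiv0$, then \eqref{eq} is in divergence form.
\end{lemma}

\begin{proof}
The tensor
\[
W_{ijkl}=\partial_j\partial_lA_{ik}+\partial_i\partial_kA_{jl}-\partial_j\partial_kA_{il}-\partial_i\partial_lA_{jk}
\]
has the symmetries of a curvature tensor. For orthonormal $e,\nu$, its sectional component
\[
w=\partial_e^2(A\nu\cdot\nu)+\partial_\nu^2(Ae\cdot e)-2\partial_e\partial_\nu(Ae\cdot\nu)
\]
depends on $e,\nu$ only through their span $\Pi$. It is homogeneous of degree $m-3<-2$, and $\int w(\xi+s\nu)\,ds=\partial_e^2I(\xi,\nu)=0$. So $w$ has zero integral over every line parallel to $\Pi$ that misses the origin.

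If $n\ge3$, then $w$ is integrable on each translate of $\Pi$ missing the origin, and injectivity of the Radon transform gives $w=0$. If $n=2$, the restriction of $w$ to the unit circle has zero convolution with $(\cos\theta)_+^{\gamma}$, where $\gamma=1-m\in(0,1)$. The Fourier coefficients of this kernel are
\[
\int_{-\pi/2}^{\pi/2}e^{ik\theta}\cos^\gamma\theta\,d\theta=\frac{2^{-\gamma}\pi\,\Gamma(1+\gamma)}{\Gamma(1+\frac{\gamma+k}2)\Gamma(1+\frac{\gamma-k}2)}\ne0,
\]
so again $w=0$. All sectional components vanish, and thus $W=0$.

Let $E_{ijk}=\partial_jA_{ik}+\partial_kA_{ij}-\partial_iA_{jk}$. The identity $W=0$ says that $\partial_lE_{ijk}=\partial_jE_{ilk}$. By Euler's formula, $B_{ik}=(m-1)^{-1}\sum_j\xi_jE_{ijk}$ satisfies $\partial_jB_{ik}=E_{ijk}$. This is symmetric in $j$ and $k$, so $\ba_i=m^{-1}\sum_k\xi_kB_{ik}$ satisfies $D\ba=B$. Finally, $B+B^T-2A$ has zero gradient and non-zero homogeneity, so it vanishes.
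\end{proof}

The next lemma follows the method of Julin and Juutinen \cite{JJ}, see \cite{Si} for the parabolic case. It holds also for $n=1$.

\begin{lemma}\label{weak}
Let \eqref{eq} be in divergence form. On compact subsets of its open domain, a viscosity supersolution $v$ is a uniform limit of Lipschitz functions $v_\eps$ with $\partial_tv_\eps\ge\div\ba(\nabla v_\eps)$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $k>q/m$. Let $v_\eps(z,t)$ be the minimum of $v(z',t')+(|z-z'|^k+|t-t'|^2)/\eps$ over a larger compact set. For small $\eps$ the minimum is interior, $v_\eps$ is semiconcave, and $v_\eps\to v$. At a point of twice differentiability,
\[
D^2v_\eps\le C_\eps|\nabla v_\eps|^{\frac{k-2}{k-1}}\,\mathrm{Id}.
\]
If $\nabla v_\eps\ne0$ there, the jet of $v_\eps$ is a subjet of $v$, and $\partial_tv_\eps\ge\A v_\eps$. If $\nabla v_\eps=0$, the minimizer has $z'=z$. The penalization is then admissible and gives $\partial_tv_\eps\ge0$.

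Let $\ba_\delta$ and $A_\delta$ be mollifications of $\ba$ and $A$, so that $0\le A_\delta(\xi)\le C|\xi|^{m-1}\mathrm{Id}$. Mollifying $v_\eps$ and using semiconcavity and Fatou's lemma, we get for test functions $\varphi\ge0$
\[
-\iint\ba_\delta(\nabla v_\eps)\cdot\nabla\varphi\le\iint\Tr\big(A_\delta(\nabla v_\eps)D^2v_\eps\big)\varphi .
\]
The last integrand is non-positive where $\nabla v_\eps=0$. It is bounded above uniformly in $\delta$, because $\frac{k-2}{k-1}>1-m$. Fatou's lemma as $\delta\to0$ proves the claim.
\end{proof}

We can now use a local energy argument of the kind employed in \cite{HP,DH}.

\begin{proposition}\label{unique}
If \eqref{eq} is in divergence form, then the Cauchy problem has at most one solution.
\end{proposition}

\begin{proof}
Let $J=\int_0^1|\xi+s(\xi'-\xi)|^{m-1}ds\le C|\xi-\xi'|^{m-1}$ and $E=\ba(\xi)-\ba(\xi')$. Then $|E|\le CJ|\xi-\xi'|$ and $E\cdot(\xi-\xi')\ge C^{-1}J|\xi-\xi'|^2$. Hence
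\begin{equation}\label{mono}
|E|^{q/m}\le C\,E\cdot(\xi-\xi').
\end{equation}
Let $u,v$ be solutions with the same datum. Approximate them by weak subsolutions $u_\eps$ and weak supersolutions $v_\eps$, and put $w=(u_\eps-v_\eps)_+$. Fix $r>\max(2,n)$. Let $\zeta$ be a cutoff function for $B_{2R}$ that equals one on $B_R$. Testing with $w^{r-1}\zeta^{r\Theta}$, and using \eqref{mono} with the inequalities of Young and H\"older, we find that $Y=\int w^r\zeta^{r\Theta}dz$ satisfies
\[
Y'\le CR^{-q}\int w^{r+q-2}\zeta^{r\Theta-q}dz\le CR^{-q+n(2-q)/r}\,Y^{1-(2-q)/r}.
\]
Integrate over $(s,t)$. Then let $\eps\to0$, $s\to0$ and $R\to\infty$, in this order. It follows that $u\le v$, and by symmetry $u=v$.
\end{proof}

\section{A solution that vanishes in finite time}

In this section we construct large one-dimensional data whose effect on other solutions disappears almost completely after a short time. Put
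\[
a(\eps,s)=A_{22}(\eps e_1+se_2),\qquad\Phi(s)=\int_0^sa(0,r)\,dr .
\]
Then $\Phi(s)$ is a positive multiple of $\pm|s|^m$ for $\pm s>0$. In particular $\Phi^{-1}\in C^1$ and $(\Phi^{-1})'(0)=0$.

Suppose that $V(y,t)$ and $\Phi(V_y)$ are $C^1$ and $V_t=\Phi(V_y)_y$. Then $V$ is a viscosity solution. Indeed, only points with $V_y=0$ need attention. If $V_t>0$ at such a point, then $V$ grows like $|y-y_0|^{q/m}$ away from it, so no admissible function touches from above. The case $V_t<0$ is symmetric.

Given $\alpha>0$, $\beta\ge0$ and $f(0)\in\{-1,1\}$, consider
\begin{equation}\label{ode}
f'=\Phi^{-1}(P),\qquad P'=-\alpha f-\beta\eta f',\qquad P(0)=0.
\end{equation}
Let $\Psi(P)=\int_0^P\Phi^{-1}\asymp|P|^{q/m}$. The energy $E=\Psi(P)+\alpha f^2/2$ satisfies $E'=-\beta\eta(f')^2$. So $f$ exists on $\R$, $|f|\le1$, and $f'$ is bounded. For the $p$-Laplacian, such self-similar profiles were classified by Bidaut-V\'eron \cite{BV}. We need only the following bound.

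\begin{lemma}\label{decay}
If $\beta>0$ and $\alpha=\omega+\beta\Theta$, then $E(\eta)\le C|\eta|^{-2\Theta}$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\eta\ge1$. Fix $\gamma\in(2\Theta,2\alpha/\beta)$, and put $H=E+\gamma fP/\eta$ and $X=\eta f'$. Then
\[
\eta H'+\gamma H=-\Big(\beta X^2+\gamma\beta Xf+\frac{\gamma\alpha}2f^2\Big)+\gamma(f'P+\Psi)+\gamma(\gamma-1)\frac{fP}\eta .
\]
The quadratic form in parentheses is positive definite. The remaining terms are at most $C(f^2+X^2)^{q/2}\eta^{-q}$. Young's inequality gives $\eta H'+\gamma H\le C\eta^{-2\Theta}$, and so $H\le C\eta^{-2\Theta}$. Young's inequality with exponents $2$, $q/m$ and $2\Theta$ gives $\gamma|fP|/\eta\le E/2+C\eta^{-2\Theta}$, and the claim follows.
\end{proof}

With these exponents we define
\[
U(y,t)=(2-t)^\alpha f\big(y(2-t)^\beta\big)\quad\text{for }t<2,\qquad U=0\quad\text{for }t\ge2,
\]
and $U_{T,\ell}(y,t)=(T/\ell^q)^\omega U(y/\ell,t/T)$. By \eqref{ode}, $U$ solves \eqref{eq} for $t<2$. By Lemma \ref{decay} it is $BUC$, so $U(\cdot,t)=S_tU(\cdot,0)$ for all $t\ge0$. Uniformly in $\ell>0$,
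\begin{equation}\label{tail}
|U_{T,\ell}(y,0)|\le CT^\omega|y|^{-\Theta},\qquad U_{T,\ell}(\cdot,2T)=0.
\end{equation}

Next we show that bounded data on a thin slab are quickly forgotten.

\begin{lemma}\label{slab}
There are $\vt\in(0,1)$ and $C$ such that the following holds for $R\ge4$ and $y_0\in\R$. If $u\le R^\vt$ is a subsolution in $\R^n\times[0,1]$ and $u(\cdot,0)\le0$ in $B_{2R}\cap\{|y-y_0|\ge1/R\}$, then $u(0,1)\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier} we may assume $|y_0|<1$. Let $z'$ collect the coordinates other than $y$, and let $\Omega=\{|z'|<R,\ |y-y_0|<1\}$. The same lemma gives $u\le C_1$ on the faces $|y-y_0|=1$. For $0<a\le1/20$ put
\[
b=\frac{1+a(1-m)}q,\quad \vt=\frac ab,\quad s=t+R^{-1/b},\quad \eta=\frac{y-y_0}{s^b},\quad G=(1+\eta^2)^{-1/2}.
\]
Consider $W=Ms^{-a}G+|z'|^2/R+C_1$. If $M\ge2$, then $u\le W$ on the parabolic boundary of $\Omega\times(0,1)$. In this cylinder $1/R\le Cs^{-a-2b}G^3$. Here and below the constants do not depend on $a$ or $M$.

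If $|\eta|\ge1/2$, then $|\nabla W|\ge C^{-1}Ms^{-a-b}G^2$ and $|D^2W|\le CMs^{-a-2b}G^3$. For large $M$,
\[
\A W\le CM^ms^{-a-1}G\le Ms^{-a-1}G/20\le\partial_tW.
\]
If $|\eta|\le1/2$, then $G''\le-C^{-1}$ and $|\nabla W|\le CMs^{-a-b}$. For large $M$ we get $\A W\le-C^{-1}M^ms^{-a-1}$ where $\nabla W\neq0$, while $\partial_tW\ge-aMs^{-a-1}$. We fix $M$ and then take $a$ so small that $\A W\le\partial_tW$. Where $\nabla W=0$ we have $W_{yy}<0$, so no admissible function touches from below. Thus $W$ is a supersolution, and $u(0,1)\le M+C_1$.
\end{proof}

\begin{proposition}\label{forget}
There is $N_0\ge1$ such that if $K\ge2$, $\|\phi\|_{W^{1,\infty}(\R^n)}\le K$, $T\le K^{-N_0}$ and $\ell>0$, then
\[
\big\|S_t\big(\phi+U_{T,\ell}(\cdot,0)\big)-S_t\phi\big\|_\infty\le1/K\qquad\text{for }t\ge1/K.
\]
\end{proposition}

\begin{proof}
For small $\kappa>0$ put
\[
R=(2K/\kappa)^{1/\vt},\qquad r=\frac\kappa{KR},\qquad d=\frac rR,\qquad\tau=r^q\kappa^{1-m}.
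\]
Let $\psi=S_{2T}(\phi+U_{T,\ell}(\cdot,0))$. Comparison with $U_{T,\ell}\pm K$ gives $|\psi|\le K$. For $|y|\ge d$, Lemma \ref{barrier} and \eqref{tail} give
\[
|\psi-\phi|\le Kd+C(T/d^q)^\omega\le2\kappa,
\]
provided that $T\le d^q\kappa^{1-m}/C$. For any $z_0$, Lemma \ref{slab} therefore applies to
\[
\pm\kappa^{-1}\big(S_{\tau t}\psi(z_0+rz)-\phi(z_0)\big)-4 .
\]
It yields $|S_\tau\psi-\phi|\le C\kappa$. Lemma \ref{barrier} with radius $r$ gives $|S_{2T+\tau}\phi-\phi|\le C\kappa$. Taking $\kappa$ to be a small multiple of $1/K$, we obtain the claim at the time $2T+\tau\le1/K$. It persists by contractivity. The restriction on $T$ is a constant times a fixed negative power of $K$.
\end{proof}

\section{A subsolution along a critical line}\label{sec:sub}

In this section and the next we assume $I(e_1,e_2)\ne0$, and all functions depend only on $x$, $y$ and $t$. Let $\vs=\sgn I(e_1,e_2)$ and take $f(0)=-\vs$ in \eqref{ode}. So $U$ has a valley at $y=0$ if $\vs=1$ and a ridge if $\vs=-1$. Fix
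\[
\rho\in(\omega/2,\omega/q),\qquad k=m\omega/\rho .
\]
We choose $\beta>0$, with $\alpha=\omega+\beta\Theta$, so small that the following hold.
\begin{enumerate}
\item[(a)] There is an interval $J=(\eta_-,\eta_+)\ni0$ with $\vs f(\eta_\pm)=m$ and $\vs\eta f'>0$ on $\overline J\setminus\{0\}$. Thus $g:=m-\vs f$ is positive in $J$, has simple zeros at $\eta_\pm$, and has the maximum $g(0)=q$.
\item[(b)] $\rho g-\alpha m-\vs(1-m)P'<0$ on $\overline J$.
\item[(c)] $m(\rho+\beta)<\rho$, $k\beta<1$ and $\Theta-k\alpha>1$.
\end{enumerate}
By continuous dependence and $P'(0)=\vs\alpha$, it suffices to check these for $\beta=0$. Then $E$ is constant, and $\vs f$ rises from $-1$ to $1$ on both sides of the origin. This gives (a). The expression in (b) equals $(\rho-1)g-m^2\omega$. It is negative at $g=0$ and equals $q\rho-\omega<0$ at $g=q$. Finally $k<2m$, so that $\Theta-k\omega>1$.

We first modify $f$ to account for a small slope $\eps$ in the $x$ direction. Let
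\[
a_\eps(s)=a(\eps,s)-\vs\delta\eps(\eps^2+s^2)^{\frac{m-2}2}.
\]
We fix $\delta>0$ so small that $a_\eps(s)\asymp(\eps+|s|)^{m-1}$ and
\[
\mu:=\vs\int_\R\big(a_1(s)-a(0,s)\big)\,ds>0.
\]
This is the only place where $I\neq0$ is used. Given $\Lambda\ge1$, put
\[
Q(\eta)=\mu_\pm e^{-\Lambda|\eta|}\quad\text{for }\pm\eta>0,\qquad
\chi(\eta)=-\int_{\eta_-}^\eta\sgn(r)\,Q(r)\,(\Phi^{-1})'(P(r))\,dr .
\]
The numbers $\mu_\pm>0$ are determined by $\mu_++\mu_-=\mu$ and $\chi(\eta_+)=0$. At $\eta=0$, formulas containing $Q$ are understood for each one-sided limit. Since $Q$ decreases towards both endpoints,
\begin{equation}\label{chi}
0\le\chi\le C_0Qg,\qquad|\chi'|\le C_0Q\qquad\text{on }\overline J,
\end{equation}
with $C_0$ independent of $\Lambda$. Let $Q_0=\inf_JQ>0$.

Let $D$ be the primitive of $a_1-a(0,\cdot)$ with limits $\mu_+$ at $\vs\infty$ and $-\mu_-$ at $-\vs\infty$. Then $\Phi_\eps(s)=\Phi(s)+\eps^mD(s/\eps)$ is a primitive of $a_\eps$. We define $h=h(\eta,\eps)$ on $\overline J$ by
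\begin{equation}\label{h}
\Phi_\eps(h')=P+\eps^m\Lambda\int_0^\eta Q,\qquad h(0)=f(0)+\eps^m(\chi(0)-Q_0).
\end{equation}
The function $h$ is $C^1$, and it is $C^2$ in $\eta$ up to $\eta=0$ from each side.

\begin{lemma}\label{corr}
As $\eps\to0$, we have $\eps^{-m}(h-f)\to\chi-Q_0$ in $C^1(\overline J)$ and $\eps^{1-m}\partial_\eps h\to m(\chi-Q_0)$ uniformly.
\end{lemma}

\begin{proof}
Write \eqref{h} as $\Phi(h')=P+\eps^mZ$, where $Z=\Lambda\int_0^\eta Q-D(h'/\eps)$ is bounded. Hence $h'\to f'$ uniformly. By (a), $Z\to-\sgn(\eta)Q$ uniformly away from $\eta=0$. Since $(\Phi^{-1})'$ is continuous and vanishes at $P(0)=0$, the first limit follows. Differentiating in $\eps$ gives
\[
a_\eps(h')\,\eps^{1-m}\partial_\eps h'=mZ+rD'(r),\qquad r=h'/\eps .
\]
Here $rD'(r)$ is bounded and tends to zero at infinity. Moreover $1/a_\eps(h')\to(\Phi^{-1})'(P)$ uniformly. Thus $\eps^{1-m}\partial_\eps h'\to m\chi'$ uniformly, and integration gives the second limit.
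\end{proof}

The following lemma is the main step. A boundary value at $x=0$ produces, far away and shortly before the extinction time, a perturbation comparable to $U$.

\begin{lemma}\label{amplify}
There is $\psi\in C_c(\R)$, $\psi\ge0$, $\psi\not\equiv0$, and for every large $d$ there is $\theta_*\asymp d^{-k}$, such that the following holds. Let $u\ge U$ be a supersolution in $\R^2\times[1,2]$ with $u\ge2$ on $\{x=0,\ |y|\le d\}\times[1,2]$. Then
\[
u(x,y,2-\theta_*)\ge\theta_*^\alpha(f+\psi)(y\theta_*^\beta)\qquad\text{for }-6d\le x\le0,\ y\in\R.
\]
\end{lemma}

\begin{proof}
\textbf{(Step 1)} We define the subsolution. The constants $\Lambda$, $c_0\le1/4$ and $\eps_0$ will be chosen in this order. Put
\[
\theta=2-t=e^{-\sigma},\qquad\eta=y\theta^\beta,\qquad\eps=\eps_0e^{(\rho+\beta)\sigma},\qquad B=2C_0\mu .
\]
Let $b(\sigma)$ solve
\[
b'=\rho b_++Q_0\eps^m,\qquad b(0)=-B\eps_0^m .
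\]
The function $\eps_0^{-m}b$ is independent of $\eps_0$, increasing and eventually positive. By (c) it is comparable to $e^{\rho\sigma}$ for large $\sigma$. Define $\sigma_*$ by $b(\sigma_*)=c_0$. Then
\begin{equation}\label{stop}
e^{\rho\sigma_*}\asymp\eps_0^{-m},
\end{equation}
and by (c), $\eps\to0$ uniformly on $[0,\sigma_*]$ as $\eps_0\to0$. With $h=h(\eta,\eps)$, set
\[
c=\frac{\eps_0e^{\rho\sigma}}q\,x+b(\sigma),\qquad\lambda=1-\vs c,\qquad F=h+c(m-\vs h),\qquad v=\theta^\alpha F.
\]
We consider these on the compact set
\[
\mathcal D=\{0\le\sigma\le\sigma_*,\ \eta\in\overline J,\ x\le0,\ c\ge-B\eps^m\}.
\]
For small $\eps_0$ we have $|c|\le c_0$ and $v\le2$ on $\mathcal D$. Since $x\le0$,
\begin{equation}\label{cdot}
|\partial_\sigma c|\le\rho|c|+Q_0\eps^m,\qquad\text{and}\qquad\partial_\sigma c=\rho c+Q_0\eps^m\ \text{ if }c\ge0.
\end{equation}
Lemma \ref{corr} gives $h-f\le\eps^m\chi$. By \eqref{chi},
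\[
F-f=cg+\lambda(h-f)\le(c+2C_0Q\eps^m)g .
\]
Consequently
\begin{equation}\label{active}
v>U\quad\text{implies}\quad\eta\in J\ \text{ and }\ c>-2C_0Q\eps^m\ge-B\eps^m .
\end{equation}

\textbf{(Step 2)} We estimate $\A v$ from below. With $\tilde\eps=\eps(m-\vs h)/(q\lambda)$,
\[
\nabla v=\theta^{\alpha+\beta}\lambda(\tilde\eps,h'),\quad v_{xx}=0,\quad v_{xy}=-\theta^{\alpha+2\beta}\vs\eps h'/q,\quad v_{yy}=\theta^{\alpha+2\beta}\lambda h''.
\]
The gradient never vanishes, since $\tilde\eps>0$ near $\eta=0$ and $h'\ne0$ elsewhere. As $\alpha m+\beta q=\alpha-1$, it follows from \eqref{ell} that
\[
\theta^{1-\alpha}\A v=\lambda^ma(\tilde\eps,h')h''+O(\eps|h'|^m).
\]
By \eqref{h} we have $a_\eps(h')h''=P'+\eps^m\Lambda Q$.

Suppose $|\eta|\le\eta_0$, where $\eta_0$, $c_0$ and $\eps_0$ are small. Then $\vs h''>0$, because $P'(0)=\vs\alpha$. Moreover $\tilde\eps/\eps$ is so close to one that \eqref{ell} gives
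\[
|a(\tilde\eps,s)-a(\eps,s)|\le\delta\eps(\eps^2+s^2)^{\frac{m-2}2}\qquad\text{for all }s.
\]
Hence $a(\tilde\eps,h')h''\ge a_\eps(h')h''$. For $|\eta|\ge\eta_0$, the function $h'$ stays away from zero and $h''$ is bounded, so these two expressions differ by $O(\eps)$. Altogether,
\begin{equation}\label{Av}
\theta^{1-\alpha}\A v\ge\lambda^m(P'+\eps^m\Lambda Q)-O(\eps).
\end{equation}

\textbf{(Step 3)} We show that $\partial_tv<\A v$ where $v>U$. We compute
\begin{align*}
\theta^{1-\alpha}\partial_tv&=\partial_\sigma F-\alpha F-\beta\eta\,\partial_\eta F\\
&=(m-\vs h)\partial_\sigma c-\alpha mc+\lambda\big((\rho+\beta)\eps\partial_\eps h-\alpha h-\beta\eta h'\big).
\end{align*}
Recall that $-\alpha f-\beta\eta f'=P'$. For small $\eps_0$, errors of size $o(\eps^m)$ are below $Q_0\eps^m\le Q\eps^m$. Lemma \ref{corr}, \eqref{chi} and \eqref{Av} therefore give
\[
\theta^{1-\alpha}(\partial_tv-\A v)\le\mathcal E+(C_1-\Lambda/2)Q\eps^m,
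\]
where $C_1$ is independent of $\Lambda$ and $c_0$, and
\[
\mathcal E=(m-\vs h)\partial_\sigma c-\alpha mc+(\lambda-\lambda^m)P'.
\]
If $c<0$, then \eqref{cdot} and \eqref{active} show that $\mathcal E\le C_2Q\eps^m$, with $C_2\geq 3$ independent of $\Lambda$ and $c_0$. If $c\ge0$, we use $\lambda-\lambda^m=-\vs(1-m)c+O(c^2)$ and \eqref{cdot} to get
\[
\mathcal E\le c\big(\rho g-\alpha m-\vs(1-m)P'+Cc_0+o(1)\big)+3Q_0\eps^m .
\]
By (b), the first term is non-positive for small $c_0$ and $\eps_0$. Any $\Lambda>2(C_1+C_2)$ thus gives the claim.

\textbf{(Step 4)} We show that $v\le u$ on $\mathcal D$. Otherwise $v-u-\kappa/(\sigma_*-\sigma)$ has a positive maximum for some $\kappa>0$. At the maximum point $v>u\ge U$. We have $x<0$ there, because $v\le2\le u$ on $\mathcal D\cap\{x=0\}$; the required bound $|y|\le d$ is checked below. By \eqref{active} and the value of $b(0)$, the point is interior to $\mathcal D$. Since $\nabla v\ne0$, the supersolution property of $u$ contradicts Step 3. If $\eta=0$, we test with the jet of $v$ formed with the smaller one-sided value of $v_{yy}$, for which Step 3 also holds.

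By \eqref{stop}, $c\ge c_0-C\eps_0^{1-m}|x|$ at $\sigma=\sigma_*$. We take $\eps_0$ to be a small fixed multiple of $d^{-\omega}$. Then $c\ge c_0/2$ for $-6d\le x\le0$ at this time, and $\theta_*=e^{-\sigma_*}\asymp d^{-k}$. On $\mathcal D$ we have $|y|\le Cd^{k\beta}\le d$, as required. Finally $F\ge f+c_0g/2-c_0/4$ at the points in question. The lemma follows with $\psi=\frac{c_0}4(2g-1)_+$ on $J$ and $\psi=0$ elsewhere.
\end{proof}

\section{A propagation estimate}

We now show that the perturbation from Lemma \ref{amplify} survives the extinction of $U$ and stays large for a long time.

\begin{proposition}\label{transmit}
There are $\vt_1,\ell_0>0$ such that the following holds for $\ell\le\ell_0$. Let $u$ be a $BUC$ solution with $u\ge U_{1,\ell}$ for $t\ge1$ and
\[
u\ge2\ell^{-\Theta}\qquad\text{on }\{x=0,\ |y|\le1\}\times[1,2].
\]
Then $u\ge\ell^{-\vt_1}$ on $\{|x+3|\le1,\ y=0\}\times[3,\ell^{-\vt_1}]$.
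\end{proposition}

We use the next lemma, which is proved at the end of the section.

\begin{lemma}\label{spread}
Let $1<\gamma<\Theta$ and $C_1>0$. There is $\vt_2>0$ such that the following holds for small $w>0$. If $u\ge0$ is a $BUC$ solution with $u(\cdot,0)\ge w^{-\gamma}$ on $\{|x|\le1,\ |y|\le w\}$, then
\[
u(0,y,t)\ge w^{-\vt_2}\qquad\text{for }|y|\le C_1w,\quad w^{\vt_2}\le t\le w^{-\vt_2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{transmit}]
\textbf{(Step 1)} Let $V(y,t)=S_{t-1}(f+\psi)$. Then $V\ge U$, so $V(\cdot,2)\ge0$. We claim that $V(\cdot,2)\not\equiv0$. By Lemmas \ref{barrier} and \ref{decay}, $V$ and $U_y$ tend to zero as $|y|\to\infty$, uniformly for $t\in[1,2]$. Let $V_\eps$ be the weak supersolutions given by Lemma \ref{weak} in one dimension. Let $\zeta$ be a cutoff function for $[-R-1,R+1]$ that equals one on $[-R,R]$. For $1<t_1<t_2<2$,
\[
\int(V_\eps-U)\zeta\,dy\,\Big|_{t_1}^{t_2}\ge-C\int_{t_1}^{t_2}\!\!\int_{R<|y|<R+1}\big(|\partial_yV_\eps|^m+|U_y|^m\big).
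\]
Suppose that $|V_\eps|\le\kappa\le1$ for $R-1<|y|<R+2$. Testing with $\kappa-V_\eps$ times the $q$th power of a cutoff function bounds the integral of $|\partial_yV_\eps|^q$ over the above region by $C\kappa^q$. So the right side is as small as we wish when $R$ is large and $\eps$ is small. Letting $\eps\to0$, $t_1\to1$ and $t_2\to2$, we get $\int V(y,2)\zeta\,dy\ge\frac12\int\psi\,dy>0$ for large $R$. Hence $V(\cdot,2)\ge2\kappa_0>0$ on some compact interval $J_0$.

\textbf{(Step 2)} Put $d=1/\ell$ and apply Lemma \ref{amplify} to $\ell^\Theta u(\ell z,t)$. By \eqref{scale},
\[
\tilde u(z,t)=\theta_*^{-\alpha}\ell^\Theta u\big(\ell\theta_*^{-\beta}z,\,2-\theta_*(2-t)\big)
\]
is a solution. At $t=1$ it satisfies $\tilde u\ge f\ge-1$ everywhere, and $\tilde u\ge f+\psi$ for $-6d\theta_*^\beta\le x\le0$. Since $d\theta_*^\beta\to\infty$, Lemma \ref{local} gives $\tilde u(\cdot,2)\ge\kappa_0$ on $[-5d\theta_*^\beta,-d\theta_*^\beta]\times J_0$ for small $\ell$. In terms of $u$,
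\[
u(x,y,2)\ge C^{-1}\ell^{-(\Theta-k\alpha)}\qquad\text{for }-5\le x\le-1,\quad|y-y_0|\le w,
\]
where $w\asymp\ell^{1-k\beta}$ and $|y_0|\le C_1w$. By (c) we can fix $\gamma\in(1,\Theta-k\alpha)$. The lower bound then exceeds $w^{-\gamma}$ for small $\ell$. As $u\ge0$ for $t\ge2$, Lemma \ref{spread} applies around $(x_0,y_0,2)$ for every $x_0\in[-4,-2]$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
Fix $\gamma'\in(1,\gamma)$. Since $\gamma'<\Theta$, there are $a,b>0$ with $1<a/b<\gamma'$ and $bq=1+a(1-m)$. Let $G$ solve \eqref{ode} with $(a,b)$ in place of $(\alpha,\beta)$ and $G(0)=1$. Then
\[
(\Phi(G')+b\eta G)'=-(a-b)G .
\]
If $G$ were positive on $(0,\infty)$, then $G'$ would stay below a negative constant on $(1,\infty)$, which is absurd. So $G$ has a first zero on the right, and likewise on the left. Let $G_0$ equal $G$ between these zeros and vanish elsewhere. For $\lambda>0$,
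\[
V(y,t)=s^{-a}G_0(\lambda ys^{-b}),\qquad s=1+\lambda^qt,
\]
is a subsolution, because it is non-negative and solves the equation where it is positive. We fix $\lambda$ so that $V(\cdot,0)$ is supported in $[-1,1]$. For some $r>0$ we have $V\ge s^{-a}/2$ when $|y|\le rs^b$. Choose $t_1$ so large that $s_1=1+\lambda^qt_1$ satisfies $M:=rs_1^b\ge2$ and $s_1^{-a}/4\ge M^{-\gamma'}$.

Comparison and Lemma \ref{local} now give $R$ with the following property. If a non-negative $BUC$ solution is at least $1$ on $\{|x|\le R,\ |y|\le1\}$ at time zero, then at $x=0$ it is at least $M^{-\gamma'}$ on
\[
\{|y|\le r,\ 0\le t\le t_1\}\cup\{|y|\le M,\ t=t_1\}.
\]
We iterate this by scaling, with widths $w_j=M^jw$ and heights $H_j=w^{\gamma'-\gamma}w_j^{-\gamma'}$. Step $j$ shortens the $x$-interval by $Rw_j$ on each side and takes the time
\[
t_1w_j^qH_j^{1-m}=t_1w^{(\gamma'-\gamma)(1-m)}w_j^{q-\gamma'(1-m)} .
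\]
We continue as long as $w_j\le\min(1/(2R),1/M)$, so that $\sum Rw_j\le1$. During step $j$ we have $u(0,y,t)\ge H_{j+1}\ge w^{\gamma'-\gamma}$ for $|y|\le rw_j$. After a bounded number of steps $rw_j\ge C_1w$, and these steps take the time $O(w^{q-\gamma(1-m)})$. The last step lasts at least $C^{-1}w^{(\gamma'-\gamma)(1-m)}$. Since $q>\gamma(1-m)$, the lemma follows.
\end{proof}

\section{Proof of the main theorem}

It remains to chain the propagation estimates. Proposition \ref{forget} shows that the resulting datum has a solution that is small at the origin. Proposition \ref{transmit} shows that an arbitrarily distant perturbation makes it large there.

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from Lemma \ref{compact}. Lemma \ref{SV} shows that (iii) implies (ii), and Proposition \ref{unique} that (ii) implies (i). We assume $I(\xi,\nu)\ne0$ and prove the last assertion, which also shows that (i) implies (iii).

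\textbf{(Step 1)} We choose coordinates. The function $I$ is continuous and even in its second argument. In its first argument it is positively homogeneous of degree $m$, and it is unchanged by adding multiples of the second. For $\nu_1=\kappa\xi-\nu$, $\nu_2=\nu$ and small $\kappa>0$, we thus have
\[
I(\nu_1,\nu_2)=\kappa^mI(\xi,\nu)\ne0,\qquad I(\nu_2,\nu_1)=\kappa^mI(\xi,\nu-\kappa\xi)\ne0.
\]
Using $\nu_1\cdot z$ and $\nu_2\cdot z$ as the first two coordinates, we may assume that $I(e_1,e_2)$ and $I(e_2,e_1)$ are both non-zero. Propositions \ref{forget} and \ref{transmit} then hold also with $x$ and $y$ interchanged, with another function $U$. We use constants that work in both cases. Until Step 4, all functions depend only on $x$, $y$ and $t$.

\textbf{(Step 2)} We build the datum. For a large $L_1\ge5$ and exponents $N_1,N_2$ to be chosen, put
\[
L_{i+1}=L_i^{N_2},\qquad T_i=1/L_i,\qquad\ell_i=L_i^{-N_1}.
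\]
Let $P_0=0$. Let $P_i=P_{i-1}+3L_ie_1$ for odd $i$ and $P_i=P_{i-1}+3L_ie_2$ for even $i$. Let $\Gamma_i$ be the line through $P_{i-1}$ and $P_i$. Let $y_i$ be the coordinate transversal to $\Gamma_i$, translated to vanish on it. Let $\Sigma_i$ be the segment of $\Gamma_{i+1}$ with centre $P_i$ and half-length $L_i$. Using the function $U$ for the direction in question, set
\[
U_i=U_{T_i,L_i\ell_i}(y_i,t),\qquad\phi_j=\sum_{i=1}^jU_i(\cdot,0).
\]
Thus $U_i$ arises from $U_{1,\ell_i}$ by the scaling \eqref{scale}, with the factor $\kappa_i=(T_i/L_i^q)^\omega\le1$.

First choose $N_1$ so that $\kappa_i\ell_i^{-\vt_1}\ge L_i$. This implies $T_i\ell_i^{-\vt_1}\ge1$. Next choose $N_3\ge1$, independent of $N_2\ge2$, so that $K_i=L_i^{N_3}$ bounds both $\|\phi_i\|_{W^{1,\infty}}$ and $2\kappa_i\ell_i^{-\Theta}$. Finally choose $N_2$ so that $L_{i+1}\ge3K_i^{N_0}$. Put $K_0=0$.

By Proposition \ref{forget}, $\|S_t\phi_{i+1}-S_t\phi_i\|_\infty\le1/K_i\le2^{-i}$ for $t\ge T_i$. Also $\|S_t\phi_i-U_i(\cdot,t)\|_\infty\le K_{i-1}$ by contractivity. Summing gives
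\begin{equation}\label{base}
\|S_t\phi_j-U_i(\cdot,t)\|_\infty\le K_{i-1}+1\qquad\text{for }j\ge i,\quad t\ge T_i .
\end{equation}
In particular, $|S_1\phi_j(0)|\le1$ for all $j$.

For $i\ge2$ the distance from $\Gamma_i$ to the origin is at least $3L_{i-1}$. By \eqref{tail}, $|U_i(z,0)|\le CT_i^\omega$ when $|z|\le L_{i-1}$. So $\phi_j$ converges locally uniformly to a continuous function $\phi$. For $L_{i-1}\le|z|\le L_i$ we have
\begin{equation}\label{growth}
|\phi(z)|\le K_i+C\le|z|^{N_2N_3}+C.
\end{equation}

\textbf{(Step 3)} We add a distant perturbation. Let $\psi_j\ge0$ be continuous, supported within distance $2$ of $\Sigma_j$, and very large within distance $1$ of it. Put $u=S_t(\phi_j+\psi_j)$. We claim that
\begin{equation}\label{chain}
u\ge K_i\qquad\text{on }\Sigma_i\times[T_i,1],\quad1\le i\le j.
\end{equation}
For $i=j$ this holds by Lemma \ref{barrier} for supersolutions, if $\psi_j$ is large enough. Assume it for some $i$. By \eqref{base}, $u+K_{i-1}+1\ge U_i$ for $t\ge T_i$. We apply Proposition \ref{transmit} to this function, after scaling and moving $P_i$ to the origin. It gives
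\[
u\ge L_i-K_{i-1}-1\qquad\text{for }3T_i\le t\le1
\]
on the segment of $\Gamma_i$ with centre $P_{i-1}$ and half-length $L_i$. If $i\ge2$, this segment contains $\Sigma_{i-1}$. Moreover $L_i\ge3K_{i-1}$ and $3T_i\le T_{i-1}$, so \eqref{chain} holds for $i-1$. At $i=1$ the same estimate gives
\[
S_1(\phi_j+\psi_j)(0)\ge L_1-1\ge4.
\]

\textbf{(Step 4)} Choose $u_0\in C^\infty(\R^n)$ with $|u_0-\phi|\le1$. Let $0\le\zeta_j\le1$ be compactly supported cutoff functions equal to one on $B_j$. For $s\in[0,1]$ put
\[
\phi_{j,s}=\phi_j+\zeta_j(u_0-\phi)+s\psi_j\in BUC(\R^n).
\]
The number $S_1\phi_{j,s}(0)$ depends continuously on $s$. It is at most $2$ for $s=0$ and at least $3$ for $s=1$. Given $\tau\in[2,3]$, choose $s_j$ so that it equals $\tau$. The supports of $\psi_j$ leave every compact set, so $\phi_{j,s_j}\to u_0$ locally uniformly. Lemma \ref{compact} yields a solution $u_\tau$ with initial value $u_0$ and $u_\tau(0,1)=\tau$. These solutions are distinct, and the growth bound follows from \eqref{growth} and Lemma \ref{barrier}.
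\end{proof}

\begin{thebibliography}{99}
\bibitem{BBBL} G. Barles, S. Biton, M. Bourgoing and O. Ley, Uniqueness results for quasilinear parabolic equations through viscosity solutions' methods, \emph{Calc. Var. Partial Differential Equations} 18 (2003).
\bibitem{BBL1} G. Barles, S. Biton and O. Ley, A geometrical approach to the study of unbounded solutions of quasilinear parabolic equations, \emph{Arch. Ration. Mech. Anal.} 162 (2002).
\bibitem{BBL2} G. Barles, S. Biton and O. Ley, Uniqueness for parabolic equations without growth condition and applications to the mean curvature flow in $\R^2$, \emph{J. Differential Equations} 187 (2003).
\bibitem{BV} M.-F. Bidaut-V\'eron, Self-similar solutions of the $p$-Laplace heat equation: the fast diffusion case, \emph{Pacific J. Math.} 227 (2006).
\bibitem{BCaL} S. Biton, P. Cardaliaguet and O. Ley, Nonfattening condition for the generalized evolution by mean curvature and applications, \emph{Interfaces Free Bound.} 10 (2008).
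\bibitem{BChL} S. Biton, E. Chasseigne and O. Ley, Uniqueness without growth condition for the mean curvature equation with radial initial data, \emph{Comm. Partial Differential Equations} 28 (2003).
\bibitem{CK} K.-S. Chou and Y.-C. Kwong, On quasilinear parabolic equations which admit global solutions for initial data with unrestricted growth, \emph{Calc. Var. Partial Differential Equations} 12 (2001).
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{DS} P. Daskalopoulos and M. Saez, Uniqueness of entire graphs evolving by mean curvature flow, \emph{J. Reine Angew. Math.} 796 (2023).
\bibitem{DL} G. D\'iaz and R. Letelier, Explosive solutions of quasilinear elliptic equations: existence and uniqueness, \emph{Nonlinear Anal.} 20 (1993).
\bibitem{DH} E. DiBenedetto and M. A. Herrero, Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$, \emph{Arch. Ration. Mech. Anal.} 111 (1990).
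\bibitem{EH} K. Ecker and G. Huisken, Interior estimates for hypersurfaces moving by mean curvature, \emph{Invent. Math.} 105 (1991).
\bibitem{G} Y. Giga, \emph{Surface Evolution Equations. A Level Set Approach}, Birkh\"auser, 2006.
\bibitem{HP} M. A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, \emph{Trans. Amer. Math. Soc.} 291 (1985).
\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre, H\"older gradient estimates for a class of singular or degenerate parabolic equations, \emph{Adv. Nonlinear Anal.} 8 (2019).
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{JJ} V. Julin and P. Juutinen, A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation, \emph{Comm. Partial Differential Equations} 37 (2012).
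\bibitem{KPS} T. Kurkinen, M. Parviainen and J. Siltakoski, Elliptic Harnack's inequality for a singular nonlinear parabolic equation in non-divergence form, \emph{Bull. Lond. Math. Soc.} 55 (2023).
\bibitem{OS} M. Ohnuma and K. Sato, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation, \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{PV} M. Parviainen and J. L. V\'azquez, Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 21 (2020).
\bibitem{Sh} V. A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, 1994.
\bibitem{Si} J. Siltakoski, Equivalence of viscosity and weak solutions for a $p$-parabolic equation, \emph{J. Evol. Equ.} 21 (2021).
\end{thebibliography}

\end{document}
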